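\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}

\title{The sharp range of local well-posedness for the 1d compressible Navier--Stokes system with rough data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the 1d Navier--Stokes system for a heat-conducting ideal gas is locally well-posed for every measurable density bounded above and below, with momentum in $W^{s,p}$ and total energy in $W^{r,q}$, provided that
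$s>\max\{\frac1p-1,-\frac23\}$, $r>\max\{\frac1q-2,-\frac53\}$ and $s+r>-2$.
Outside this range, endpoints included, the solution map is discontinuous. The only case left open is the necessity of $s>-\frac23$ for one value of the Prandtl number. The proof rests on a cancellation in the quadratic energy flux which holds for arbitrary rough densities.
\end{abstract}

\section{Introduction}
We consider the Cauchy problem on the line for a viscous, heat-conducting ideal gas. In the mass coordinate $x$ the equations are
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&v_t-u_x=0,\\
&u_t+\Big(\frac{K\theta}{v}\Big)_x=\Big(\frac{\mu u_x}{v}\Big)_x,\\
&E_t+\Big(\frac{K\theta u}{v}\Big)_x=\Big(\frac{\kappa\theta_x+\mu uu_x}{v}\Big)_x,\qquad E=\mathbf c\,\theta+\tfrac12u^2 .
\end{aligned}
\right.
\end{equation}
The unknowns are the specific volume $v$, the velocity $u$ and the temperature $\theta$, and $\mu,\kappa,K,\mathbf c$ are positive constants. Our aim is to determine how rough the initial data may be.

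We first recall earlier work. The theory of large $H^1$ data goes back to Kazhikhov and Shelukhin \cite{KS}. Discontinuous data were treated by Hoff \cite{Hoff}, by Amosov and Zlotnik \cite{AZ,ZA} and by Jiang and Zlotnik \cite{JZ}. These results are global in time. They allow $v_0,1/v_0\in L^\infty$, but $u_0$ is at least square integrable and $\theta_0$ is a positive function. For such solutions on an interval, with $u_0\in L^\infty$ and $\theta_0\in L^2$, Zlotnik \cite{Zl} proved Lipschitz dependence on $(u_0,E_0)$ in norms of $H^{-1}$ type. Liu and Yu \cite{LY} and Wang, Yu and Zhang \cite{WYZ} developed a Green's function theory for small $BV\cap L^1$ data.

Chen, Hu and Nguyen \cite[Theorem 1.2]{CHN} allowed the temperature to be a distribution of arbitrary sign. They proved local well-posedness for
\begin{equation}\label{old}
u_0\in L^2,\qquad \theta_0\in\dot W^{-\frac23,\frac65}\subset \dot H^{-1},
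\end{equation}
and for the uniformly local versions of these spaces. Their $v_0$ is bounded above and below and has small local oscillation away from finitely many jumps. Global results for small data followed in \cite{CHHN}. It is pointed out in \cite{CHN} that $L^2\times\dot H^{-1}$ is what one needs for the source terms of the temperature equation to be integrable. Velocities of negative regularity are known to be admissible for the barotropic system, see \cite[Theorem 1.1]{CHN} and Danchin \cite{Da}. We know of no such result for \eqref{NS}. For heat-conducting flows in higher dimensions we refer to \cite{CD,CMZ,FM}.

In this paper we remove every continuity assumption on $v_0$, go below $L^2\times H^{-1}$, and find where well-posedness ends. We label a particle by its initial position $y=\int_0^xv_0$ and set
\[
\rho=\frac1{v_0},\qquad J=1+j=\frac v{v_0},\qquad k=\frac K{\mathbf c},\qquad \nu=\frac\kappa{\mathbf c},\qquad c_0=\frac{1+k}{\mu+\nu}.
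\]
The initial density $\rho=\rho(y)$ is only assumed to be measurable, with
\begin{equation}\label{rho}
\lambda\le\rho\le\lambda^{-1}\quad\text{for some }\lambda>0 .
\end{equation}
Write $Ig(t)=\int_0^tg(\tau)d\tau$. Since $\partial_x=\rho^{-1}\partial_y$, system \eqref{NS} becomes a system for $W=(u,E)$:
\begin{equation}\label{sys}
j=Iu_y,\qquad \rho u_t=(S+f)_y,\qquad \rho E_t=(\nu E_y+F)_y ,
\end{equation}
where $S=\mu u_y-k\rho E$ and
\begin{equation}\label{flux}
\begin{aligned}
f&=J^{-1}f_2(W), & f_2(W)&=-jS+\tfrac k2\rho u^2,\\
F&=J^{-1}\big(F_2(W)+\tfrac k2\rho u^3\big),\qquad & F_2(W)&=-\nu jE_y+(\mu-\nu)uu_y-k\rho uE .
\end{aligned}
\end{equation}
The data are the momentum $m_0=\rho u|_{t=0}$ and the total energy $\cE_0=\rho E|_{t=0}$, regarded as distributions in the physical variable $y$.

We use the uniformly local norms $\|g\|_p=\sup_z\|g\|_{L^p(z,z+1)}$, which increase with $p$. Let $(\Delta_i)_{i\ge0}$ be an inhomogeneous Littlewood--Paley decomposition, and define
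\[
\|g\|_{W^{s,p}}=\big\|2^{is}\|\Delta_ig\|_{L^p(\R)}\big\|_{\ell^p_i},\qquad \|g\|_{\cB^s_p}=\sup_i2^{is}\|\Delta_ig\|_p .
\]
Thus $W^{s,p}=B^s_{p,p}$ is the Sobolev--Slobodeckij space for noninteger $s$, and $W^{s,2}=H^s$. The larger space $\cB^s_p$ requires no decay. Following \cite{CHN}, we use weighted norms with H\"older continuity in time:
\begin{gather*}
[g]_p(t)=\sup_{t/2\le\tau\le t}\|g(\tau)\|_p+t^{\frac14}\sup_{t/2\le\tau<\tau'\le t}\frac{\|g(\tau')-g(\tau)\|_p}{(\tau'-\tau)^{1/4}},\\
\|(u,E)\|_{X_T^{\sigma,p}}=\sup_{0<t\le T}t^\sigma\Big([u]_p+t^{\frac12}[u_y]_p+t^{\frac12}[E]_p+t[E_y]_p\Big),\\
Z_T^\gamma=X_T^{\frac12-\gamma,\infty}\cap X_T^{\frac13-\gamma,3}\cap X_T^{\frac16-2\gamma,\frac32}.
\end{gather*}
Let $\bar W=(\bar u,\bar E)$, $\bar u=\bar u_1+\bar u_2$, be the solution of the linearized problem, that is,
\begin{equation}\label{lin}
\rho\partial_t\bar u_1=\mu\partial_y^2\bar u_1,\qquad \rho\bar E_t=\nu\bar E_{yy},\qquad \rho\partial_t\bar u_2=(\mu\partial_y\bar u_2-k\rho\bar E)_y,
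\end{equation}
with $(\rho\bar u_1,\rho\bar E,\rho\bar u_2)|_{t=0}=(m_0,\cE_0,0)$. It determines the quadratic expression
\begin{equation}\label{Theta}
\Theta=\rho\bar E\,I\bar u+c_0HV,\qquad H(t)=-\nu\int_t^1\bar E_y\,d\tau,\qquad V=I(\mu\partial_y\bar u_2-k\rho\bar E).
\end{equation}
Let $T\le1$. We call $W$ a \emph{solution on $[0,T]$} if $W-\bar W\in Z^\gamma_T$ for some $\gamma>0$, $\inf J>0$, \eqref{sys} holds in distributions on $(0,T)\times\R$, and
\begin{equation}\label{ic}
\rho u(t)\to m_0,\qquad \rho E(t)-\Theta_y(t)\to\cE_0\qquad\text{in }\mathcal D'(\R)\text{ as }t\to0 .
\end{equation}

Our main results are the following.

\begin{theorem}\label{main}
Let $1<p,q\le\infty$ and
\begin{equation}\label{range}
s>\max\Big\{\frac1p-1,-\frac23\Big\},\qquad r>\max\Big\{\frac1q-2,-\frac53\Big\},\qquad s+r>-2 .
\end{equation}
Given $\lambda,R>0$, there are $T,\gamma,C>0$ such that for all data satisfying \eqref{rho} and $\|m_0\|_{\cB^s_p}+\|\cE_0\|_{\cB^r_q}\le R$ there is a unique solution on $[0,T]$. It satisfies $v_0/2\le v\le2v_0$. Two such solutions obey
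\[
\|J-\tilde J\|_{L^\infty}+\|W-\tilde W\|_{X_T^{\frac12-\gamma,\infty}}\le C\big(\|\rho-\tilde\rho\|_{\infty}+\|m_0-\tilde m_0\|_{\cB^s_p}+\|\cE_0-\tilde\cE_0\|_{\cB^r_q}\big).
\]
If $r>-\frac32$, then $\|\Theta(t)\|_1\to0$ as $t\to0$, so that \eqref{ic} is the usual initial condition.
\end{theorem}

The range \eqref{range} is open. Hence in all cases the solution is the limit of the solutions with mollified $m_0$ and $\cE_0$, and these take their data in the usual sense. Zero data give the solution $(v,u,E)=(v_0,0,0)$, so the next theorem shows that \eqref{range} is sharp.

\begin{theorem}\label{sharp}
Let $1<p,q\le\infty$ and suppose that \eqref{range} fails. If $\frac1p-1<s\le-\frac23$, suppose also that $\kappa\ne(\mathbf c+2K)\mu$. Then there are $T,c>0$ and Schwartz data $(m_0^M,\cE_0^M)\to0$ in $W^{s,p}\times W^{r,q}$, with $v_0\equiv1$, whose solutions exist on $[0,T]$ and satisfy the following for every $t\in(0,T]$.
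\begin{enumerate}
\item[(i)] If $s\le\frac1p-1$ or $r\le\frac1q-2$, then $\liminf_{M\to\infty}\|v^M(t)-1\|_{\infty}\ge c$.
\item[(ii)] Otherwise $\liminf_{M\to\infty}|\int E^M(t)\varphi\,dy|\ge c$ for a fixed Schwartz function $\varphi$.
\end{enumerate}
\end{theorem}

For instance, for all values of the constants, the problem is well-posed in $H^s\times H^r$ if and only if $s>-\frac12$ and $r>-\frac32$. In terms of the original unknowns we obtain the following statement, which covers the data \eqref{old}.

\begin{corollary}\label{cor}
Let $v_0>0$ with $v_0,1/v_0\in L^\infty$, and let $u_0\in L^2$, $\theta_0\in H^{-1}$ in the variable $x$. Then Theorem \ref{main} provides a solution of \eqref{NS} with
\[
\int_0^T\big(\|u_x\|_2^2+\|\theta\|_2^2\big)dt+\sup_{0<t\le T}t^{\frac34}\big(\|u_x\|_\infty+\|\theta\|_\infty\big)<\infty,
\]
such that $u(t)\to u_0$ in $L^2_{\rm loc}$ and $\theta(t)\to\theta_0$ in $\mathcal D'(\R_x)$ as $t\to0$.
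\end{corollary}

Some remarks on the scope of these results are in order. As in \cite{CHN}, no sign is imposed on $\theta$. This matters: if $\theta\ge0$ and the data are attained in the usual sense, then $\cE_0$ is a measure and $m_0\in L^2_{\rm loc}$. Uniqueness is proved in a smoothing class, similar to that of \cite{CHN} but not identical to it. For the isentropic system, uniqueness below $L^2$ fails in a larger class of singular weak solutions \cite{LQZ}. Finally, when $\kappa=(\mathbf c+2K)\mu$ the cubic term that forces $s>-\frac23$ vanishes. We do not determine the threshold in that case, which can arise only for $p>3$.

We now describe the method. The conditions $s>\frac1p-1$ and $r>\frac1q-2$ come from scaling. The other three concern the integrability of the energy flux $F$ at $t=0$. Its cubic terms are integrable when $s>-\frac23$ and $r>-\frac53$. The product $\bar u_1\bar E$ is integrable when $s+r>-2$, which is the condition for Young integration. The terms quadratic in $\cE_0$ would seem to require $r>-\frac32$. We show in Lemma \ref{null} that, up to harmless terms, they form a space-time divergence for every $\rho$. The corrector $\Theta$ comes from this identity.

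Several tools are borrowed. The Schauder argument of Lemma \ref{schauder} is that of \cite[Lemma 2.3]{CHN}. Gaussian gradient bounds for one-dimensional kernels with rough coefficients are known from \cite{AMT}. The total energy was used as the unknown in Lagrangian coordinates in \cite{CD}, and solving for $W-\bar W$ is in the spirit of \cite{DPD}. The counterexamples use the transfer from high to low frequencies of \cite{BP}, in the lacunary form used in \cite{COW} at the exponent $-\frac23$ for the cubic heat equation.

Section 2 collects kernel estimates. Section 3 contains the main linear lemma and the cancellation. We prove Theorem \ref{main} and Corollary \ref{cor} in Section 4, and Theorem \ref{sharp} in Section 5. The Appendix shows that a certain trilinear symbol is not identically zero.

\section{Preliminaries}
We write $\partial=\partial_y$, and $d$ stands for $\mu$ or $\nu$. Implicit constants may depend on $\lambda,\mu,\nu,k$ and on fixed exponents.

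The operator $A=\rho^{-1}\partial^2$ is self-adjoint on $L^2(\rho\,dy)$. Let $P_t(y,z)$ be the symmetric kernel of $e^{tA}$ with respect to $\rho\,dz$, and put $\bP_tg=\int P_t(\cdot,z)g(z)dz$. In the variable $x$ we have $A=\partial_x\rho\,\partial_x$. Therefore Aronson's bound \cite{Ar} and its extension to time derivatives \cite[Chapter 6]{Ou} apply:
\begin{equation}\label{aronson}
|\partial_t^nP_t(y,z)|\le C_nt^{-n-\frac12}e^{-c_n|y-z|^2/t},\qquad \int P_t(y,z)\rho(z)dz=1 ,
\end{equation}
where $C_n,c_n>0$ depend only on $n$ and $\lambda$.

\begin{lemma}\label{kernel}
For $n\ge0$, $0\le i,l\le2$, $1\le p_1\le p_2\le\infty$ and $0<t\le\max\{\mu,\nu\}$,
\begin{equation}\label{Pbound}
\|\partial_t^n\partial^i\bP_t\partial^lg\|_{p_2}\lesssim t^{-n-\frac{i+l}2-\frac12(\frac1{p_1}-\frac1{p_2})}\|g\|_{p_1}.
\end{equation}
There are operators $\bR_t$ with $\|\bR_tg\|_{p_1}\lesssim\|g\|_{p_1}$, $\partial_t\bR_t=\partial\bP_t\partial$, and $\bR_tg\to g$ in $L^1_{\rm loc}$ as $t\to0$. If $\tilde\rho$ also satisfies \eqref{rho}, then $\bP_t-\tilde\bP_t$ and $\bR_t-\tilde\bR_t$ obey the same bounds with the extra factor $\|\rho-\tilde\rho\|_\infty$.
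\end{lemma}

\begin{proof}
We have $\partial_y^2P_t=\rho(y)\partial_tP_t$ and $\partial_z^2P_t=\rho(z)\partial_tP_t$. On an interval of length $\sqrt t$ one has $\sup|g'|\lesssim t^{-1/2}\sup|g|+t^{1/2}\sup|g''|$. Using this first in $z$ and then in $y$, we get from \eqref{aronson}
\begin{equation}\label{gauss}
|\partial_t^n\partial_y^i\partial_z^lP_t(y,z)|\lesssim t^{-n-\frac{1+i+l}2}e^{-c|y-z|^2/t}.
\end{equation}
Young's inequality and a sum over unit intervals give \eqref{Pbound}. Let $\bR_t$ have the kernel
\[
R_t(y,z)=-\int_{-\infty}^y\rho(y')\partial_zP_t(y',z)dy'=\int_y^\infty\rho(y')\partial_zP_t(y',z)dy' .
\]
The two expressions agree by \eqref{aronson}. Use the first for $z>y$ and the second for $z<y$. This gives $|R_t|\lesssim t^{-1/2}e^{-c|y-z|^2/t}$ and $\int R_t(y,z)dz=\int\rho(y')P_t(y',y)dy'=1$. Also $\partial_tR_t=-\partial_y\partial_zP_t$. This proves the claims on $\bR_t$.

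The Laplace transform of $\bP_t$ is $(\sigma\rho-\partial^2)^{-1}$. The resolvent identity therefore yields
\[
\bP_t-\tilde\bP_t=\partial_t\Big(t\int_0^1\bP_{(1-a)t}\,(\tilde\rho-\rho)\,\tilde\bP_{at}\,da\Big).
\]
Apply powers of $t\partial_t$ under the integral and use \eqref{aronson} for each factor. We obtain the bound in \eqref{aronson} for $P_t-\tilde P_t$ with the factor $\|\rho-\tilde\rho\|_\infty$. Since $\partial_y^2(P_t-\tilde P_t)=\rho\,\partial_t(P_t-\tilde P_t)+(\rho-\tilde\rho)\partial_t\tilde P_t$, and likewise in $z$, the other bounds follow as before.
\end{proof}

\begin{lemma}\label{data}
Let $-2<s<0$, $g\in\cB^s_p$, and $\bP_tg=\sum_l\bP_t\Delta_lg$. Then $\rho\bP_tg\to g$ in $\mathcal D'$ as $t\to0$. For $i=0,1$, $1\le p_1\le\infty$ and $t\le1$,
\[
[\partial^i\bP_{dt}g]_{p_1}(t)\lesssim t^{\frac12\left(s-i-(\frac1p-\frac1{p_1})_+\right)}\|g\|_{\cB^s_p},
\]
and the constant is locally uniform in $s$.
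\end{lemma}

\begin{proof}
For $l\ge1$ write $\Delta_lg=\partial^2g_l$ with $\|g_l\|_p\lesssim4^{-l}\|\Delta_lg\|_p$. Apply \eqref{Pbound} with $n=0,1$, either to $\Delta_lg$ or to $g_l$. The bound follows from $\sum_l2^{-ls}\min\{1,4^{-l}t^{-1}\}\lesssim t^{s/2}$. The series $\sum g_l$ converges in $\|\cdot\|_p$. Moreover $\rho\bP_t\partial^2=\partial^2e^{tA}$ and $\rho\bP_t=\rho e^{tA}\rho^{-1}$, and $e^{tA}$ is an approximate identity by \eqref{aronson}. This gives the convergence.
\end{proof}

Thus $\bar u_1=\bP_{\mu t}m_0$ and $\bar E=\bP_{\nu t}\cE_0$. Next comes a Schauder estimate, in which $F$ is an arbitrary function.

\begin{lemma}\label{schauder}
Fix $t\le1$ and let $N(t')=\int_{t/4}^{t'}\bP_{d(t'-\tau)}\partial F(\tau)d\tau$. Then, for $1\le p\le\infty$,
\[
t^{-\frac12}[N]_p(t)+[N_y]_p(t)\lesssim[F]_p(t)+[F]_p(t/2).
\]
\end{lemma}

\begin{proof}
We take $d=1$ to lighten the notation and normalize the right side to be $1$. By \eqref{Pbound}, $\|N\|_p\lesssim t^{1/2}$ and $\|N(t_2)-N(t_1)\|_p\lesssim|t_2-t_1|^{1/2}$. Put $t_0=t/4$ and $\bK_\tau=\partial\bP_\tau\partial=\partial_\tau\bR_\tau$. Then
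\[
N_y(t')=\int_{t_0}^{t'}\bK_{t'-\tau}\big(F(\tau)-F(t')\big)d\tau+(\bR_{t'-t_0}-1)F(t').
\]
We have $\|\bK_\tau\|\lesssim\tau^{-1}$, $\|\partial_\tau\bK_\tau\|\lesssim\tau^{-2}$, and $t'-t_0\ge t/4$ for $t'\in[t/2,t]$. Hence both terms are bounded and the second has the required H\"older bound. The increment of the first between $t_1$ and $t_2=t_1+a$ equals
\begin{multline*}
\int_{t_1}^{t_2}\bK_{t_2-\tau}\big(F(\tau)-F(t_2)\big)d\tau+\int_{t_0}^{t_1}(\bK_{t_2-\tau}-\bK_{t_1-\tau})\big(F(\tau)-F(t_1)\big)d\tau\\
+(\bR_{t_2-t_0}-\bR_a)\big(F(t_1)-F(t_2)\big).
\end{multline*}
Its norm is at most $Ct^{-1/4}\big(\int_0^a\tau^{-3/4}d\tau+\int_0^\infty\frac{a\,\tau^{-3/4}}{\tau+a}d\tau+a^{1/4}\big)\lesssim(a/t)^{1/4}$.
\end{proof}

\begin{lemma}\label{linuniq}
Let $Q\in C((0,T];L^\infty)$ with $\int_0^T\|Q\|_1dt<\infty$. If $\rho Q_t=dQ_{yy}$ and $\rho Q(t)\to0$ in $\mathcal D'$ as $t\to0$, then $Q=0$.
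\end{lemma}

\begin{proof}
The function $Z=IQ$ satisfies $dZ_{yy}=\rho Q=\rho Z_t$. Hence $\tau\mapsto e^{d(t-\tau)A}Z(\tau)$ is constant on $(0,t)$. It tends to $0$ as $\tau\to0$ and to $Z(t)$ as $\tau\to t$.
\end{proof}

\section{Main lemma and its proof}
We work with general time weights, because the endpoint counterexamples need them. Fix $\ell\in\{3,\infty\}$ and a function $\omega:(0,1]\to(0,\infty)$ such that
\begin{equation}\label{weight}
(t/\tau)^{\frac16}\le\omega(t)/\omega(\tau)\le(t/\tau)^{\frac5{12}}\qquad(0<\tau\le t\le1).
\end{equation}
Put $h=t^{-\frac1{2\ell}}\omega$ and $\zeta=t^{-\frac12+\frac1{2\ell}}\omega^2$. For $T\le1$ let
\[
\eta=\eta(T)=\int_0^Th(t)\frac{dt}t+\sup_{t\le T}\frac1{\zeta(t)}\int_0^t\tau^{-\frac32}\omega(\tau)^3d\tau .
\]
Implicit constants in this section and in Lemma \ref{fix} do not depend on $\omega$ or $T$. Note that $h\lesssim\eta$ on $(0,T]$. Define
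\[
|g|_{a,n}=\sup_{t\le T}\frac{t^{a/2}[g]_{\ell/n}(t)}{\omega(t)^n}\quad(n=0,1,2,3),\qquad |g|_{a,*}=\sup_{t\le T}\frac{t^{a/2}[g]_\infty(t)}{h(t)},
\]
where $\ell/0=\infty$. We call $a$ the degree and $n$ the level. H\"older's inequality and \eqref{weight} give
\begin{equation}\label{rules}
\begin{gathered}
|gg'|_{a+a',n+n'}\le|g|_{a,n}|g'|_{a',n'}\quad(n+n'\le3),\qquad |gg'|_{a+a',*}\le|g|_{a,*}|g'|_{a',0},\\
|g|_{a,0}\lesssim\eta|g|_{a,*},\qquad |Ig|_{0,0}\lesssim\eta|g|_{2,*},\qquad |Ig|_{a-2,n}\lesssim|g|_{a,n}\quad(a\le2,\ n=1,2).
\end{gathered}
\end{equation}
For pairs we write
\[
\cN_n(u,E)=|u|_{1,n}+|u_y|_{2,n}+|E|_{2,n}+|E_y|_{3,n},\qquad \cN=\cN_*+\cN_1+\cN_2 .
\]
For $\ell=3$ and $\omega=t^{1/6+\gamma}$, $\cN$ is equivalent to the norm of $Z_T^\gamma$.

The main lemma concerns the problem
\begin{equation}\label{Qeq}
\rho Q_t=(dQ_y+F)_y,\qquad \rho Q(t)-\Theta_y(t)\to0\ \text{ in }\mathcal D'\text{ as }t\to0 .
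\end{equation}
In it $F$ and $\Theta$ are arbitrary functions. Solutions are understood in the class of Lemma \ref{linuniq}, so they are unique.

\begin{lemma}\label{mainlem}
Assume that the norms of $F$ on the right sides below are finite.

\textup{(i)} If $\Theta=0$, then \eqref{Qeq} has a solution, and
\[
|Q|_{1,n}+|Q_y|_{2,n}\lesssim|F|_{2,n}\quad(n=1,2),\qquad |Q|_{1,*}+|Q_y|_{2,*}\lesssim|F|_{2,*}+|F|_{2,1}.
\]

\textup{(ii)} Let $F=\Theta_t+\Xi_y+\Lambda$, where $\Theta,\Theta_t,\Xi,\Xi_y,\Lambda$ are continuous in $t>0$ for the norm $\|\cdot\|_1$. Suppose that for $t\le T$
\begin{equation}\label{D}
\|\Theta(t)\|_{\ell/2}\le Dt^{-\frac12}\omega^2,\qquad \|\Xi(t)\|_{\ell/2}\le Dt^{-1}\omega^2,\qquad \int_0^t\|\Lambda\|_{\ell/3}\,d\tau\le D\zeta(t).
\end{equation}
Then \eqref{Qeq} has a solution, and
\[
|Q|_{2,2}+|Q_y|_{3,2}\lesssim|F|_{3,2}+D,\qquad |Q|_{2,n}+|Q_y|_{3,n}\lesssim|F|_{3,n}+\eta D\quad(n=*,1).
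\]
\end{lemma}

\begin{proof}
\textit{1. The formula.} In case (i) put $\Xi=0$ and $\Lambda=F$. For $0<t_0<t$ define
\begin{equation}\label{formula}
\begin{aligned}
Q(t)={}&\int_{t_0}^t\bP_{d(t-\tau)}\partial F(\tau)d\tau+\bP_{d(t-t_0)}\partial\Theta(t_0)\\
&+\int_0^{t_0}\Big\{\big(\partial_t\bP_{d(t-\tau)}\big)\partial\Theta(\tau)+\bP_{d(t-\tau)}\big(\partial^2\Xi(\tau)+\partial\Lambda(\tau)\big)\Big\}d\tau .
\end{aligned}
\end{equation}
The derivative in $t_0$ vanishes because $F=\Theta_t+\Xi_y+\Lambda$. The first term is Duhamel's integral and the others solve the homogeneous equation for $t>t_0$. So $Q$ solves the equation in \eqref{Qeq}.

Let $\varphi\in C_c^\infty$ and $\varphi^t=e^{dtA}\varphi$. Then $\partial_t\varphi^t=d\bP_{dt}\varphi''$ and $\partial^2\varphi^t=\rho\bP_{dt}\varphi''$. In the norm $\sum_{n\in\mathbb Z}\|\cdot\|_{L^\infty(n,n+1)}$, \eqref{gauss} gives $\partial^2\varphi^t=O(1)$ and $\partial_t\partial\varphi^t=O(t^{-1/2})$, hence $\partial\varphi^t=\varphi'+O(t^{1/2})$. Pair \eqref{formula} with $\rho\varphi$ and let $t_0\uparrow t$. This yields
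\[
|\langle\rho Q(t)-\Theta_y(t),\varphi\rangle|\le C_\varphi\int_0^t\big((t-\tau)^{-\frac12}\|\Theta\|_1+\|\Xi\|_1+\|\Lambda\|_1\big)d\tau ,
\]
which tends to $0$ with $t$.

\textit{2. The estimates.} On $[t/2,t]$ use \eqref{formula} with $t_0=t/4$. The first term is estimated by Lemma \ref{schauder}. Call the sum of the other terms $Q^\circ$. In them the time argument of $\bP$ is comparable to $t$. By \eqref{Pbound}, a derivative in $t$ costs $t^{-1}$ and a derivative in $y$ costs $t^{-1/2}$. So it suffices to record the bounds for $Q^\circ$ itself. In case (i),
\[
\|Q^\circ\|_{\ell/n}+t^{\frac n{2\ell}}\|Q^\circ\|_\infty\lesssim t^{-\frac12}\int_0^t\|F\|_{\ell/n}\,d\tau\lesssim t^{-\frac12}\omega^n|F|_{2,n}\qquad(n=1,2).
\]
In case (ii),
\[
\|Q^\circ\|_{\ell/2}\lesssim D\Big(t^{-1}\omega^2+t^{-\frac32}\int_0^t\frac{\omega^2}{\sqrt\tau}d\tau+t^{-1}\int_0^t\frac{\omega^2}\tau d\tau+t^{-\frac12-\frac1{2\ell}}\zeta\Big)\lesssim Dt^{-1}\omega^2 .
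\]
In the norms $\|\cdot\|_\ell$ and $\|\cdot\|_\infty$ the same computation has the extra factors $t^{-1/(2\ell)}$ and $t^{-1/\ell}$. It gives $Dt^{-1}\omega h$ and $Dt^{-1}h^2$ respectively. Since $h\lesssim\eta$, the proof is complete.
\end{proof}

We return to the linear solution \eqref{lin}, where $\bar u_2$ is defined by Lemma \ref{mainlem}(i). The only information on the data that we shall use is
\begin{equation}\label{H}
(\cN_*+\cN_1)(\bar u_1,\bar E)\le1\ \text{ with }T=1,\qquad \int_0^t\|\bar u_1\bar E\|_{\ell/3}\,d\tau\le\zeta(t)\quad(t\le1).
\end{equation}

\begin{lemma}\label{null}
Assume \eqref{H}. Then $(\cN_*+\cN_1)(\bar W)\lesssim1$. With $\Theta$ from \eqref{Theta} there is a decomposition $F_2(\bar W)=\Theta_t+\Xi_y+\Lambda$ as in Lemma \ref{mainlem}\textup{(ii)}, with $D\lesssim1$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{mainlem}(i). Put $\bar X=I\bar u$, $\bar j=\bar X_y$ and $g=\rho\bar E(1)$. By \eqref{lin} and \eqref{Theta},
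\[
V_y=\rho\bar u_2,\qquad V_t=\mu\partial\bar u_2-k\rho\bar E,\qquad H_y=\rho\bar E-g,\qquad H_t=\nu\bar E_y .
\]
The product rule gives two identities, in which $\rho$ is never differentiated:
\begin{align*}
(\rho\bar X\bar E)_t&=\rho\bar u\bar E+\nu(\bar X\bar E_y)_y-\nu\bar j\bar E_y,\\
(HV)_t&=\big(\nu\bar EV+\mu H\bar u_2-\tfrac k2H^2\big)_y-(\mu+\nu)\rho\bar u_2\bar E+g(\mu\bar u_2-kH).
\end{align*}
By the first,
\[
F_2(\bar W)=(\rho\bar X\bar E)_t+\big(\tfrac{\mu-\nu}2\bar u^2-\nu\bar X\bar E_y\big)_y-(1+k)\rho(\bar u_1+\bar u_2)\bar E .
\]
The second eliminates $\rho\bar u_2\bar E$. We obtain the decomposition with
\begin{align*}
\Xi&=\tfrac{\mu-\nu}2\bar u^2-\nu\bar X\bar E_y-c_0\big(\nu\bar EV+\mu H\bar u_2-\tfrac k2H^2\big),\\
\Lambda&=-(1+k)\rho\bar u_1\bar E-c_0\,g(\mu\bar u_2-kH).
\end{align*}
By \eqref{rules}, $\|\bar X\|_\ell\lesssim t^{1/2}\omega$ and $\|V\|_\ell\lesssim\omega$. By the upper bound in \eqref{weight}, $\|H\|_\ell\lesssim\int_t^1\tau^{-3/2}\omega\,d\tau\lesssim t^{-1/2}\omega$. H\"older's inequality now gives \eqref{D} for $\Theta$ and $\Xi$. The first term of $\Lambda$ is covered by \eqref{H}. Since $\|g\|_\infty\lesssim\omega(1)\le t^{-5/12}\omega(t)$, the second contributes at most $Ct^{1/12}\omega^2\le C\zeta$.
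\end{proof}

\section{Well-posedness for the full Navier--Stokes system}
The following lemma is the key to both theorems.

\begin{lemma}\label{fix}
There is $\eta_0>0$, depending only on $\lambda,\mu,\nu,k$, with the following property. If \eqref{H} holds and $\eta(T)\le\eta_0$, then there is $W=\bar W+w$ satisfying \eqref{sys} on $(0,T)$ and \eqref{ic}, with $|j|\le\frac12$ and
\begin{gather}
\cN_*(w)+\cN_1(w)\lesssim\eta,\qquad \cN_2(w)\lesssim1,\label{wbound}\\
|f|_{2,2}+|F|_{3,2}+|f-f_2(\bar W)|_{2,3}+|F-F_2(\bar W)|_{3,3}\lesssim1 .\label{Fbound}
\end{gather}
Any $W'$ that satisfies \eqref{sys}, \eqref{ic} and $\cN(W'-\bar W)\le1$ equals $W$.
\end{lemma}

\begin{proof}
Let $C_1\ge1$ be a constant to be chosen, and let
\[
\mathcal X=\{w:\ \cN_*(w)+\cN_1(w)\le1,\ \cN_2(w)\le C_1\},
\]
which is complete for the norm $\cN$. For $w\in\mathcal X$ define $j,f,F$ from $W=\bar W+w$ by \eqref{sys} and \eqref{flux}.

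\textit{1. Estimates of the fluxes.} Give the factors $j,u,u_y,E,E_y$ the degrees $0,1,2,2,3$. By \eqref{rules} and Lemma \ref{null}, each factor is $O(1)$ at level $1$ and $O(\eta)$ at level $0$. Each factor other than $j$ is $O(1)$ at level $*$. For small $\eta$ we have $|j|_{0,0}\le\frac12$, and the Neumann series gives $|J^{-1}|_{0,0}\le2$.

Up to bounded functions of $y$, each term of $f$ or $F$ is $J^{-1}$ times a product of two or three factors, at most one of which is $j$. The total degree is $2$ for $f$ and $3$ for $F$. Place one factor at level $*$ or $1$, or two factors at level $1$, and all others at level $0$. This gives
\begin{equation}\label{e1}
|f|_{2,n}+|F|_{3,n}\lesssim\eta\quad(n=*,1),\qquad |f|_{2,2}+|F|_{3,2}\lesssim1 .
\end{equation}
Write $J^{-1}=1-jJ^{-1}$. Then each term of $f-f_2(\bar W)$ or $F-F_2(\bar W)$ either has three factors, or has two factors of which one comes from $w$. Hence
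\begin{equation}\label{e2}
|f-f_2(\bar W)|_{2,3}+|F-F_2(\bar W)|_{3,3}\lesssim C_1 .
\end{equation}
The implicit constants do not depend on $C_1$.

Let $\delta$ denote the difference of the quantities attached to two elements of $\mathcal X$, and note that $\delta(J^{-1})=-\delta j/(J_1J_2)$. Each term of $\delta f$ or $\delta F$ contains one factor coming from $\delta w$ and at least one other factor. Therefore
\begin{equation}\label{e3}
|\delta f|_{2,n}+|\delta F|_{3,n}\lesssim\eta\,\cN(\delta w)\quad(n=*,1,2),\qquad |\delta F|_{3,3}\lesssim\cN(\delta w).
\end{equation}
For the first bound, the factor from $\delta w$ is placed at level $n$ and the others at level $0$. The exception is $\delta j$ when $n=*$: it is placed at level $0$, and another factor at level $*$. For the second bound we use the levels $2$ and $1$.

\textit{2. The fixed point.} By Lemma \ref{null},
\begin{equation}\label{Fdec}
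F=\Theta_t+\Xi_y+\big(\Lambda+F-F_2(\bar W)\big).
\end{equation}
By \eqref{e2} and the definition of $\eta$, this decomposition satisfies \eqref{D} with $D\lesssim1+C_1\eta$. Let $Q_E$ be the solution given by Lemma \ref{mainlem}(ii) with $d=\nu$. Let $Q_u$ be the solution given by Lemma \ref{mainlem}(i) with $d=\mu$ and flux $f-k\rho Q_E$. Put $\mathcal Mw=(Q_u,Q_E)$. By \eqref{e1},
\[
\cN_2(\mathcal Mw)\le C(1+C_1\eta),\qquad (\cN_*+\cN_1)(\mathcal Mw)\le C\eta(1+C_1\eta).
\]
For differences we use Lemma \ref{mainlem}(ii) with $\Theta=\Xi=0$ and $\Lambda=\delta F$, so that $D\lesssim\eta\,\cN(\delta w)$. By \eqref{e3}, $\cN(\delta\mathcal Mw)\le C\eta\,\cN(\delta w)$. Take $C_1=2C+1$ and then $\eta_0$ small. Then $\mathcal M$ maps $\mathcal X$ to itself and contracts by the factor $\frac12$.

By Lemmas \ref{data} and \ref{linuniq}, $w\in\mathcal X$ is a fixed point exactly when $\bar W+w$ satisfies \eqref{sys} and \eqref{ic}. This completes the proof.
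\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textit{1. Existence.} We may lower $s$ and $r$ so that both are negative and \eqref{range} still holds. Put $\alpha=s+1$ and $\beta=r+2$. Then \eqref{range} reads
\[
\alpha>\max\{1/p,1/3\},\qquad \beta>\max\{1/q,1/3\},\qquad \alpha+\beta>1 .
\]
Let $\vartheta\in[0,1]$ and $i=0,1$. For sufficiently small $\gamma\in(0,\frac14)$, Lemma \ref{data} gives
\begin{equation}\label{linb}
\begin{aligned}
t^{\frac{1+i}2}[\partial^i\bar u_1]_{1/\vartheta}&\lesssim Rt^{\frac\vartheta2+\gamma}&&\text{if }\vartheta<\alpha,\\
t^{\frac{2+i}2}[\partial^i\bar E]_{1/\vartheta}&\lesssim Rt^{\frac\vartheta2+\gamma}&&\text{if }\vartheta<\beta .
\end{aligned}
\end{equation}
We use both lines with $\vartheta=0$ and $\vartheta=\frac13$. We also pick $\vartheta_0\in(0,1)$ with $1-\beta<\vartheta_0<\alpha$, and use the first line with $\vartheta_0$ and the second with $1-\vartheta_0$. This gives $\|\bar u_1\bar E\|_1\lesssim R^2t^{2\gamma-1}$. Hence \eqref{H} holds for every $B\ge CR$ with
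\begin{equation}\label{power}
\ell=3,\qquad \omega=Bt^{\frac16+\gamma},\qquad h=Bt^\gamma,\qquad \zeta=B^2t^{2\gamma},\qquad \eta=\frac{4B}{3\gamma}T^\gamma .
\end{equation}
Lemma \ref{fix} gives a solution for $T$ small in terms of $R$ and $\lambda$.

\textit{2. Uniqueness.} Given two solutions, decrease $\gamma$ and increase $B$ until both satisfy $\cN(W-\bar W)\le1$. By Lemma \ref{fix} they coincide on some interval $[0,t_1]$, $t_1>0$. On $[t_1,T]$ the functions $J^{\pm1},u,u_y,E,E_y$ are bounded. With $e=|\delta J|+|\delta u|+|\delta E|$, the differences satisfy
\[
\delta J_t=\delta u_y,\qquad \rho\,\delta u_t=\Big(\frac{\mu\,\delta u_y}J+O(e)\Big)_y,\qquad \rho\,\delta E_t=\Big(\frac{\nu\,\delta E_y}J+O(e+|\delta u_y|)\Big)_y .
\]
For large $C'$, the quantity $Y=\int e^{-|y|}\big(C'\rho|\delta u|^2+\rho|\delta E|^2+|\delta J|^2\big)dy$ therefore satisfies $Y'\le CY$. So $Y=0$.

\textit{3. Dependence on the data.} Use the same weight \eqref{power} for both sets of data, and let $\varepsilon$ be the distance between them. By Lemma \ref{kernel}, the bounds \eqref{linb} hold for the differences of the linear solutions with the factor $C\varepsilon$. The functions $\bar u_2,\Theta,\Xi,\Lambda,f,F$ and $\mathcal Mw$ are built from $\bar u_1,\bar E,\rho,w$ by products, time integrals, inversion of $J$ and the formula \eqref{formula}. Repeat the estimates of Lemmas \ref{schauder}, \ref{mainlem}, \ref{null} and \ref{fix} with one factor or one kernel replaced by its difference. This gives $\cN(\mathcal Mw-\tilde{\mathcal M}w)\le C\varepsilon$ for $w\in\mathcal X$. Both maps contract by $\frac12$, so their fixed points differ by at most $2C\varepsilon$. The bound for $J-\tilde J$ follows from \eqref{rules}.

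\textit{4. The case $r>-\frac32$.} Now $\beta>\frac12$, so the second line of \eqref{linb} also holds with $\vartheta=\frac12$. Thus $[\bar E]_2+t^{1/2}[\bar E_y]_2\lesssim t^{\gamma-3/4}$. The proof of Lemma \ref{mainlem}(i), carried out in $\|\cdot\|_2$, gives $t^{-1/2}\|\bar u_2\|_2+\|\partial\bar u_2\|_2\lesssim t^{\gamma-3/4}$. Consequently
\[
\|H\|_2\lesssim t^{\gamma-\frac14},\qquad \|V\|_2\lesssim t^{\gamma+\frac14},\qquad \|I\bar u_2\|_2\lesssim t^{\gamma+\frac34}.
\]
Using $\vartheta_0$ as before, $\|\bar E\,I\bar u_1\|_1\lesssim t^{2\gamma}$. Hence $\|\Theta(t)\|_1\lesssim t^{2\gamma}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Write $\theta_0=g_0+\partial_xg_1$ with $g_0,g_1\in L^2$. Then
\[
m_0=\rho u_0\in L^2,\qquad \cE_0=\rho(\mathbf cg_0+\tfrac12u_0^2)+\mathbf c\,\partial_yg_1\in H^{-1}.
\]
By \eqref{Pbound}, condition \eqref{H} holds with the weight \eqref{power} and $\gamma=\frac14$. Lemma \ref{fix} gives the solution and the $L^\infty$ bounds. The spectral theorem and the linear energy estimate give
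\[
\rho\bar E\in C([0,1];H^{-1})\cap L^2(0,1;L^2),\qquad \bar u\in C([0,1];L^2)\cap L^2(0,1;H^1).
\]
Interpolating between the levels $1$ and $2$ in \eqref{wbound}, we get $\|u-\bar u\|_2\lesssim t^{1/8}$ and $\|(u-\bar u)_y\|_2+\|E-\bar E\|_2\lesssim t^{-3/8}$. Also $\|u^2\|_2\lesssim t^{-1/4}$. This proves the integral bound and the convergence of $u$.

Finally, $\rho(E-\bar E)=\partial I\big(\nu(E-\bar E)_y+F\big)$, and the integrand is $O(t^{-2/3})$ in $\|\cdot\|_{3/2}$. So $\rho E(t)\to\cE_0$ against compactly supported Lipschitz functions. This class is preserved by the change of variable $x\mapsto y$. Hence $\theta(t)\to\theta_0$ in $\mathcal D'(\R_x)$.
\end{proof}

\section{Ill-posedness outside the range}
In this section we prove Theorem \ref{sharp}. We take $\rho\equiv1$ and keep the notation $\alpha=s+1$, $\beta=r+2$. The data depend on a large integer $M$, which we omit from the notation. They have the form $m_0=U_0'$, $\cE_0=G_0'$, where $U_0,G_0$ are real Schwartz functions whose Fourier supports leave every compact set as $M\to\infty$. Then $\bar u=\bar U_y$ and $\bar E=\bar G_y$, where
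\begin{equation}\label{UG}
\begin{gathered}
\widehat{\bar G}=e^{-\nu\xi^2t}\widehat{G_0},\qquad \widehat{\bar U}=e^{-\mu\xi^2t}\widehat{U_0}+\frac{k\,b(t,\xi)}{i\xi}\widehat{G_0},\\
b(t,\xi)=\xi^2\int_0^te^{-\mu\xi^2(t-\tau)-\nu\xi^2\tau}d\tau .
\end{gathered}
\end{equation}
These functions satisfy $\bar U_t=\mu\bar u_y-k\bar E$ and $\bar G_t=\nu\bar E_y$.

\subsection{The scaling thresholds}
Suppose that $\alpha\le1/p$ or $\beta\le1/q$. Let $\phi$ be a real Schwartz function with $\phi(0)=1$ and $\hat\phi$ supported in $1\le|\xi|\le2$. For a small fixed $\varepsilon>0$ put
\[
\Phi(y)=\frac\varepsilon M\sum_{M<i\le2M}\phi(2^iy).
\]
Then $\Phi(0)=\varepsilon$ and $\|\Phi\|_{\cB_3^{1/3+2/M}}\lesssim\varepsilon/M$. For every $p>1$ we have $\|\Phi\|_{W^{1/p,p}}\lesssim M^{1/p-1}\to0$. Take $(U_0,G_0)=(\Phi,0)$ if $\alpha\le1/p$, and $(U_0,G_0)=(0,\Phi')$ otherwise. The data tend to zero in $W^{s,p}\times W^{r,q}$.

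Here $\bar u_1\bar E=0$. By Lemma \ref{data}, \eqref{H} holds with the weight \eqref{power}, $\gamma=1/M$ and $B=C\varepsilon/M$. Thus $\eta(1)\lesssim\varepsilon$ uniformly in $M$. Lemma \ref{fix} gives the solution on $[0,1]$. By \eqref{rules} and \eqref{wbound}, $\|j-\bar j\|_{L^\infty}\lesssim\varepsilon^2$. On the other hand,
\[
\mu\bar j=\bar U-U_0+kI\bar E ,
\]
and in the second case $\nu I\bar E=e^{\nu t\partial^2}\Phi-\Phi$. For fixed $t>0$, both $\bar U(t)$ and $e^{\nu t\partial^2}\Phi$ tend to zero uniformly. So $\bar j(t,0)$ tends to $-\varepsilon/\mu$ in the first case and to $-k\varepsilon/(\mu\nu)$ in the second. Since $\bar j$ is continuous, part (i) follows for small $\varepsilon$.

\subsection{The thresholds of the energy flux}
Suppose now that $\alpha>1/p$ and $\beta>1/q$. Fix a Schwartz function $\chi\ge0$, $\chi\not\equiv0$, with $\hat\chi$ compactly supported. Put $\varphi=\chi'$ and $\psi=\varphi'$. Integration by parts shows that $\int\chi^2\psi<0$ and $\int\chi^3\psi<0$.

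Let $n_1<n_2$ be the positive integers of Lemma \ref{symbol}, and let $L=4(n_1+n_2)$. Sums over $N$ run over $N=L^i$, $M<i\le2M$. Set
\[
\Psi=M^{-\frac13}\chi(y)\sum_NN^{\frac23}\big(\cos n_1Ny+\cos n_2Ny+\cos(n_1+n_2)Ny\big).
\]
Since \eqref{range} fails, one of three cases occurs.
\begin{enumerate}
\item[(A)] $\alpha,\beta>\frac13$ and $\alpha+\beta\le1$. We increase $\alpha$ so that $\alpha+\beta=1$, and take
\[
U_0=M^{-\alpha}\chi\sum_NN^{-\alpha}\cos Ny,\qquad G_0=M^{-\beta}\chi\sum_NN^{\alpha}\cos Ny .
\]
\item[(B)] $\alpha\le\frac13$. We increase $\alpha$ to $\frac13$, and take $U_0'=\Psi$, $G_0=0$.
\item[(C)] $\beta\le\frac13$. We increase $\beta$ to $\frac13$, and take $U_0=0$, $G_0=\Psi$.
\end{enumerate}
In every case $\|m_0\|_{W^{\alpha-1,p}}\lesssim M^{1/p-\alpha}\to0$ and $\|\cE_0\|_{W^{\beta-2,q}}\lesssim M^{1/q-\beta}\to0$. Below, constants do not depend on $M$, and $o(1)$ refers to $M\to\infty$ with $t$ fixed. By \eqref{UG},
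\begin{equation}\label{small}
\sup_{\tau\le1}\|\bar U(\tau)\|_\infty=o(1),\qquad \|\bar G(t)\|_\infty+\|\bar E(t)\|_\infty=o(1).
\end{equation}

\textit{1. Uniform existence.} Since $N^{2/M}\le L^4$, we have
\[
\|m_0\|_{\cB_\infty^{\alpha-1+2/M}}\lesssim M^{-\alpha},\qquad \|G_0\|_{\cB_\infty^{\beta-1+2/M}}\lesssim M^{-\beta}.
\]
In case (A), Lemma \ref{data} gives $\int_0^1\|\bar u_1\bar E\|_\infty dt\lesssim M^{-1}\int_0^1t^{2/M-1}dt\lesssim1$. In the other cases this product is zero. Fix $\gamma\in(0,\frac1{24}]$, and in case (A) require also $\frac13+2\gamma\le\min\{\alpha,\beta\}$. By Lemma \ref{data}, \eqref{H} holds with $\ell=\infty$ and
\[
\omega=B\max\big\{M^{-\frac13}t^{\frac16+\frac1M},\ t^{\frac16+\gamma}\big\}
\]
for a large fixed $B$, and $\|\bar G\|_\infty\lesssim t^{-1/2}\omega$. This weight satisfies \eqref{weight} and
\begin{equation}\label{omega}
\omega^3\lesssim t^{\frac12}(M^{-1}+t^{3\gamma}),\qquad \int_0^1t^{-\frac32}\omega^3dt\lesssim1,\qquad \zeta\ge B^2t^{-\frac1{12}} .
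\end{equation}
Hence $\eta(T)\lesssim T^{1/12}$, and Lemma \ref{fix} applies on an interval $[0,T]$ independent of $M$. The remainder $w$ lies in $Z_T^{1/M}$, so $W$ is the solution in the sense of Section 1.

\textit{2. An exact identity.} For fixed $M$, $F_2(\bar W)$ is bounded and $\Theta(t)\to0$ uniformly as $t\to0$. By \eqref{Fbound} and \eqref{omega}, $F\in L^1(0,T;L^\infty)$. Define
\[
X=Iu,\qquad U=U_0+I(S+f),\qquad G=\bar G+\int_0^te^{\nu(t-\tau)\partial^2}F(\tau)d\tau .
\]
Then $U_y=u$ and, by Lemma \ref{linuniq}, $G_y=E$. Moreover $G_t=\Pi:=\nu E_y+F$. We have
\begin{equation}\label{UGb}
\|X\|_\infty\lesssim t^{\frac12}\omega,\qquad \|U-\bar U\|_\infty\lesssim\omega^2,\qquad \|G-\bar G\|_\infty\lesssim t^{-\frac12}\omega^2 .
\end{equation}
The first two bounds follow from \eqref{rules}, \eqref{wbound} and \eqref{Fbound}. For the third, use $|F|_{3,2}\lesssim1$ on $(t/2,t)$. On $(0,t/2)$ insert \eqref{Fdec}, move $\partial_\tau$ and $\partial_y$ onto the heat kernel, and use \eqref{D} with $\zeta=t^{-1/2}\omega^2$.

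The equations give
\begin{align*}
(XE)_t&=uE+(X\Pi)_y-j\Pi,\\
J\Pi&=\big(\nu E+\tfrac{\mu-\nu}2u^2\big)_y-kuE+\tfrac k2u^3,\\
(GU)_t&=\big(\nu EU+\mu Gu-\tfrac k2G^2\big)_y-(\mu+\nu)uE+FU+Gf .
\end{align*}
Combining them, we find
\begin{equation}\label{exact}
(G-XE-c_0GU)_t=\Sigma_y+\mathcal C,\qquad \mathcal C=\tfrac k2u^3-c_0(FU+Gf),
\end{equation}
where $\Sigma=\nu E+\frac{\mu-\nu}2u^2-X\Pi-c_0(\nu EU+\mu Gu-\frac k2G^2)$. Note that $\|\Sigma\|_\infty\lesssim t^{-1}\omega\lesssim t^{-5/6}$.

\textit{3. Reduction to the linear solution.} Let $\bar{\mathcal C}=\frac k2\bar u^3-c_0\big(F_2(\bar W)\bar U+\bar Gf_2(\bar W)\big)$. By \eqref{wbound}, \eqref{Fbound} and \eqref{UGb},
\[
\|\mathcal C-\bar{\mathcal C}\|_\infty\lesssim t^{-\frac32}\omega^3\big(\omega+\|\bar U\|_\infty\big).
\]
By \eqref{small} and \eqref{omega}, its integral over $(0,t)$ is $O(t^{1/6})+o(1)$. At time $t$ we similarly have
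\[
\|XE\|_\infty+\|GU\|_\infty\lesssim t^{-\frac12}\omega^3+o(1)\lesssim t^{3\gamma}+o(1).
\]
Next, \eqref{flux} gives
\[
F_2(\bar W)\bar U+\bar Gf_2(\bar W)=-\bar j(\bar G\bar U)_t+(\mu-\nu)\bar u\bar u_y\bar U-k\bar u\bar E\bar U+\tfrac k2\bar G\bar u^2 .
\]
Use $\bar j_t=\bar u_y$ and the product rule. We obtain
\[
\bar{\mathcal C}=\tfrac{c_0}2\mathcal T+c_0(\bar j\bar G\bar U)_t-c_0\Big(\bar u\bar G\bar U+\tfrac{\mu-\nu}2\bar u^2\bar U-\tfrac{1+k}2\bar E\bar U^2\Big)_y ,
\]
where
\begin{equation}\label{T}
\mathcal T=\delta_0\bar u^3+(2-k)\bar G\bar u^2-(1+k)\bar G_{yy}\bar U^2,\qquad \delta_0=\frac{(1+2k)\mu-\nu}{1+k}.
\end{equation}
The function $\bar j\bar G\bar U$ vanishes at time $0$ and is $o(1)$ at time $t$. The expression under $\partial_y$ is $o(1)$ in $L^1(0,t;L^\infty)$ by \eqref{small}.

Now test \eqref{exact} with $\psi$ and integrate over $(0,t)$. For fixed $M$, as time tends to $0$, we have $XE\to0$, $G\to G_0$ and $U\to U_0$ uniformly. Also $\langle G,\psi\rangle=-\langle E,\varphi\rangle$, and $\langle G_0,\psi\rangle=0$ for large $M$. The result is
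\begin{equation}\label{final}
\langle E(t),\varphi\rangle=c_0\langle G_0U_0,\psi\rangle-\frac{c_0}2\int_0^t\langle\mathcal T,\psi\rangle d\tau+O(t^{3\gamma})+o(1).
\end{equation}

\textit{4. The limit.} Expand the cosines into exponentials. Since $\hat\chi$ and $\hat\psi$ have compact support, for large $M$ only products whose carrier frequencies add up to zero contribute to \eqref{final}. In case (A) no three frequencies do so, while $\langle G_0U_0,\psi\rangle=\frac12\int\chi^2\psi\ne0$.

In cases (B) and (C), $\mathcal T$ is a symmetric trilinear Fourier multiplier applied to $(\Psi,\Psi,\Psi)$. Call its symbol $\mathfrak t(t,\xi)$, $\xi=(\xi_1,\xi_2,\xi_3)$. In case (B), $\mathfrak t=\delta_0e^{-\mu|\xi|^2t}$. In case (C), \eqref{UG} and \eqref{T} give
\begin{equation}\label{symb}
\mathfrak t=k^2\Big\{k\delta_0b_1b_2b_3+\frac13\sum_{\rm cyc}\big(2-k-(1+k)z_1\big)e_1b_2b_3\Big\},
\end{equation}
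where $e_i=e^{-\nu\xi_i^2t}$, $b_i=b(t,\xi_i)$ and $z_i=\xi_i^3/(\xi_1\xi_2\xi_3)$. In both cases $\mathfrak t$ is even in $\xi$ and $\mathfrak t(t,N\xi)=\mathfrak t(N^2t,\xi)$. On $\{\xi_1\xi_2\xi_3\ne0\}$ it is continuous and decays exponentially in $t$, locally uniformly in $\xi$. Put $\Gamma(\xi)=\int_0^\infty\mathfrak t(t,\xi)dt$.

Three carrier frequencies with sum zero have the same $N$, as one sees by reducing modulo $L$ times the smallest $N$. As $n_2\ne2n_1$, they form a permutation of $\pm N\xi^*$, where $\xi^*=(n_1,n_2,-n_1-n_2)$. For each $N$ there are $12$ such triples, each with amplitude $N^2/(8M)$. Uniformly for bounded $\xi'$,
\[
N^2\int_0^t\mathfrak t(\tau,N\xi^*+\xi')d\tau=\int_0^{N^2t}\mathfrak t(\tau,\xi^*+\xi'/N)d\tau\to\Gamma(\xi^*)\qquad(N\to\infty).
\]
Summing over the $M$ values of $N$, we conclude that
\[
\int_0^t\langle\mathcal T,\psi\rangle d\tau\to\frac32\,\Gamma(\xi^*)\int\chi^3\psi .
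\]
In case (B), $\Gamma(\xi^*)=\delta_0/(\mu|\xi^*|^2)$, and $\delta_0\ne0$ is the hypothesis $\kappa\ne(\mathbf c+2K)\mu$. In case (C), $\Gamma(\xi^*)\ne0$ by Lemma \ref{symbol}.

In all three cases \eqref{final} becomes $\langle E(t),\varphi\rangle=c'+O(t^{3\gamma})+o(1)$ with a constant $c'\ne0$. After decreasing $T$, this proves part (ii) and completes the proof of Theorem \ref{sharp}.\qed

\section{Appendix}
\begin{lemma}\label{symbol}
Let $\mu,\nu,k>0$, and let $\Gamma=\int_0^\infty\mathfrak t\,dt$ with $\mathfrak t$ given by \eqref{symb}. There are integers $0<n_1<n_2$ with $n_2\ne2n_1$ and $\Gamma(n_1,n_2,-n_1-n_2)\ne0$.
\end{lemma}

\begin{proof}
We work on the set $\xi_1+\xi_2+\xi_3=0$, $\xi_1\xi_2\xi_3\ne0$, where $z_1+z_2+z_3=3$. There $\Gamma$ is continuous, even, symmetric and homogeneous. So it suffices to show that it is not identically zero. Suppose that $\Gamma\equiv0$.

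Let $\xi\to(0,1,-1)$. Then $z_1\to0$, $z_2,z_3=O(1/|\xi_1|)$ and $0\le b_1\le\xi_1^2t$. Hence $\Gamma(\xi)\to\frac{k^2}3(2-k)\int_0^\infty b(t,1)^2dt$, and therefore $k=2$. The symbol reduces to
\[
\tfrac14\mathfrak t=2\delta_0b_1b_2b_3-\sum_{\rm cyc}z_1e_1b_2b_3 .
\]
If $\mu=\nu$, then $b_i=\xi_i^2te_i$. The cyclic sum equals $t^2e_1e_2e_3\,\xi_1\xi_2\xi_3(\xi_1+\xi_2+\xi_3)=0$. Since $\delta_0=4\mu/3$, we get $\Gamma>0$, a contradiction.

If $\mu\ne\nu$, then $b_i=(e^{-\nu\xi_i^2t}-e^{-\mu\xi_i^2t})/(\mu-\nu)$. With $a=2\delta_0/(\mu-\nu)$, expanding and integrating gives
\[
\frac{(\mu-\nu)^2}4\Gamma=\Big(\frac{a-3}\nu-\frac a\mu\Big)\frac1{|\xi|^2}+\sum_{\rm cyc}\Big(\frac{a-z_1}{\nu\xi_1^2+\mu(\xi_2^2+\xi_3^2)}+\frac{3-a-z_1}{\mu\xi_1^2+\nu(\xi_2^2+\xi_3^2)}\Big).
\]
This rational function then vanishes on the complexified plane as well. The forms $\xi_1^2,\xi_2^2,\xi_3^2$ are linearly independent on the plane, so the seven denominators are pairwise non-proportional. They are also positive definite. Hence no two of them share a complex zero $\xi\ne0$, and $\xi_1\xi_2\xi_3\ne0$ at each such zero. It follows that each numerator vanishes at the zeros of its own denominator.

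Since $\xi_2^2+\xi_3^2=\xi_1^2-2\xi_2\xi_3$, the two denominators inside the sum vanish at $z_1=\frac{2\mu}{\mu+\nu}$ and at $z_1=\frac{2\nu}{\mu+\nu}$ respectively. Thus $a=\frac{2\mu}{\mu+\nu}$ and $3-a=\frac{2\nu}{\mu+\nu}$. Adding these gives $3=2$, a contradiction.
\end{proof}

\end{document}
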